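\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PL}{\mathbb P\mathrm L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\upN}{N}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[The sandwich theorem beyond triangular hyperfields]
{Lorentzian polynomials and the sandwich theorem beyond triangular hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

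\begin{abstract}
Baker, Huh, Kummer and Lorscheid placed the space of Lorentzian polynomials with
a given support between two thin Schubert cells, over the triangular hyperfields
$\T_q$ and $\T_2$. For matroids, their $q$ has order $1/m$, where $U_{2,m}$ is
the largest uniform minor of rank $2$. If $a\ge b\ge c$ are the terms of a
Pl\"ucker relation, the outer cell allows $a/b-1$ to have order $(c/b)^{1/2}$,
while the inner cell allows only $(c/b)^{1/q}$.

We close this gap between the exponents, for all M-convex supports. The inner
cell can be enlarged to the one defined by $a\le b+\sqrt{bc}/(m-3)$, and this is
optimal up to a factor $6$ among all monotone three-term conditions. As
$c/b\to0$ we determine the best coefficient of $\sqrt{bc}$ exactly: it is
$2/(m-3)$. For $m\ge7$ we also construct an inner cell of optimal order which
contains the cell over $\T_q$ at the conjectured critical value of $q$.
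\end{abstract}

\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} are defined by a
signature condition on Hessians, and their supports are exactly the M-convex
sets. It is useful to be able to certify this condition from the three-term
Pl\"ucker relations, each of which involves at most six coefficients. The first
certificate of this kind, found in \cite{BH}, consists of the tropical Pl\"ucker
relations.

Baker, Huh, Kummer and Lorscheid \cite[Theorem~1.1]{BHKL} relaxed the tropical
relations using Viro's triangular hyperfields $\T_q$ \cite{Viro}. Write $\PL_J$
for the projectivized space of Lorentzian polynomials with M-convex support
$J\subseteq\Delta_n^d$, and $\upN$ for the operator
$x^\alpha\mapsto x^\alpha/\alpha!$. Their sandwich theorem provides $q>0$,
depending on $J$, with
\begin{equation}\label{eq:old}
\upN\Gr^{\rm w}_J(\T_q)\subseteq\PL_J\subseteq\upN\Gr^{\rm w}_J(\T_2).
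\end{equation}
For $J=U_{2,m}$, they showed that the best exponent $q(m)$ satisfies
\[
\log_2\frac{m-1}{m-2}\le q(m)\le q_m:=-\log_2\beta_m,
\qquad
\beta_m:=\Bigl(1-\frac1{\lfloor m/2\rfloor}\Bigr)\Bigl(1-\frac1{\lceil m/2\rceil}\Bigr).
\]
They conjectured that $q(m)=q_m$ and proved this for $m=4,5$. Ercan \cite{Ercan}
settled the cases $m=6,7$.

Whatever the best exponent may be, the two cells in \eqref{eq:old} have very
different shapes. We use the following language to compare them.

\begin{definition}
A \emph{profile} is a nondecreasing function $\varphi:[0,1]\to\R_{\ge0}$ with
$\varphi(0)=0$. It determines a tract $\T[\varphi]$ on $\R_{\ge0}$, in which a
nonzero sum of three terms $a\ge b\ge c$ is null if and only if
\[
b>0\qquad\text{and}\qquad a\le b+b\,\varphi(c/b).
\]
\end{definition}

The tropical relations have profile $0$, and the relations over $\T_q$ have
profile
\[
\tau_q(t):=(1+t^{1/q})^q-1 .
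\]
As $t\to0$ we have $\tau_2(t)\sim2\sqrt t$, but $\tau_q(t)\sim q\,t^{1/q}$, and
in \eqref{eq:old} the exponent $1/q$ must grow linearly with $m$. Our main result
is that the exponent $1/2$ can be had on both sides of the sandwich.

Let $h(J)$ be the largest $m$ for which there are $\gamma\in\Delta_n^{d-2}$ and
indices $i_1,\dots,i_m$, each $i$ occurring at most $\gamma_i+2$ times, such that
$\gamma+e_{i_r}+e_{i_s}\in J$ whenever $r\ne s$. Always $h(J)\le2n+d-2$. For a
matroid, $h(J)$ is the largest size of a uniform minor of rank $2$.

\begin{theorem}[Thick sandwich theorem]\label{thm:main}
Let $m\ge4$, and let $J$ be an M-convex set with $h(J)\le m$. Then
\[
\upN\Gr^{\rm w}_J(\T[\varphi])\subseteq\PL_J\subseteq\upN\Gr^{\rm w}_J(\T_2)
\]
for each of the following profiles $\varphi$.
\begin{enumerate}
\item[(a)] $\displaystyle\psi_m(t):=\frac2{m-3}\cdot\frac{\sqrt t}{1+\sqrt[4]t}$.
\item[(b)] $\omega_{q_m}$, provided that $m\ge7$. Here
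$\omega_q(t):=\max\{\tau_q(t),\,\kappa q\sqrt t\,\}$, and $\kappa>0$ is an
absolute constant.
\end{enumerate}
\end{theorem}

Since $\psi_m(t)\ge\sqrt t/(m-3)$, part (a) gives a simple test. For a polynomial
supported on a matroid without a $U_{2,m+1}$-minor,
\[
a\le b+\frac{\sqrt{bc}}{m-3}
\quad\Longrightarrow\quad\text{Lorentzian}\quad\Longrightarrow\quad
a\le b+3\sqrt{bc},
\]
where each inequality is imposed on all Pl\"ucker triples $a\ge b\ge c$. Part (b)
concerns a tract strictly larger than $\T[\tau_{q_m}]$. In particular, it
contains the conjectured equality $q(m)=q_m$ for $m\ge7$.

No other profile does substantially better.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $m\ge4$, and let $\varphi$ be a profile such that
$\Gr^{\rm w}_{U_{2,m}}(\T[\varphi])\subseteq\PL_{U_{2,m}}$. Then:
\begin{enumerate}
\item $\varphi(t)\le 6\sqrt t/(m-3)$ for all $t$;
\item $\liminf_{t\to0}\varphi(t)/\sqrt t\le2/(m-3)$;
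\item $\varphi(1)\le2^{q_m}-1$.
\end{enumerate}
\end{theorem}

By (1), every such profile is bounded pointwise by $6\psi_m$, and also by an
absolute multiple of $\omega_{q_m}$. Moreover, $\psi_m$ attains equality in (2),
and $\omega_{q_m}$ attains equality in (3). Part (3) restates
\cite[Proposition~6.1]{BHKL}.

\medskip

As in \cite{BHKL}, the difficulty lies in the case $J=U_{2,m}$. For part (a), we
prove by induction that the quadratic form controls a transportation cost. Each
step cancels a closest pair of opposite signs and then performs a metric
inversion at that pair. Inversion was applied to this problem in
\cite[Section~7]{BHKL}, and the accompanying change of coefficients is that of
\cite{Ercan}.

For part (b), we first use Sinkhorn's matrix scaling to obtain a sharp inequality
for configurations with bounded cross-ratios. We then show that a kernel vector
would concentrate on such a configuration, and that omitting the remaining points
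gains more in this inequality than those points can contribute.

We do not obtain a single profile which is extremal in both (2) and (3), and our
value of $\kappa$ is extremely small. There is a natural candidate for such a
profile.

\begin{question}\label{q:both}
Put $\theta_m:=2/(m-3)$. Does Theorem~\ref{thm:main} hold for
$\varphi(t)=\theta_m\sqrt t+(2^{q_m}-1-\theta_m)\,t$?
\end{question}

For $m=4$ this profile is $\tau_2$, and the answer is yes by
\cite[Section~3]{BHKL}. We give a positive answer for $m=5$ in
Proposition~\ref{prop:five}. We leave the cases $m\ge6$ open.

\medskip

Section~\ref{sec:background} fixes notation. Sections~\ref{sec:slope} and
\ref{sec:critical} treat $U_{2,m}$ for the profiles in (a) and (b), respectively.
Section~\ref{sec:general} passes to arbitrary M-convex sets, and
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Background and conventions}\label{sec:background}

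\subsection{Lorentzian polynomials}

Let $d\ge2$ and $\Delta_n^d:=\{\alpha\in\mathbb N^n:\sum_i\alpha_i=d\}$. A
symmetric matrix with nonnegative entries is \emph{Lorentzian} if at most one of
its eigenvalues is positive. By \cite[Theorem~2.25]{BH}, a form $f$ of degree $d$
with nonnegative coefficients is Lorentzian exactly when its support is M-convex
and the Hessian of $\partial^\gamma f$ is Lorentzian for each
$\gamma\in\Delta_n^{d-2}$.

\subsection{Weak representations}

We use tracts \cite{BB} with the conventions of \cite[Section~2]{BHKL}. The null
set of $\T[\varphi]$ is the ideal generated by the sums with at most three terms
that were declared null in the Introduction. Only these generators will matter.

A \emph{weak $\T[\varphi]$-representation} of $J$ is a function
$\rho:\Delta_n^d\to\R_{\ge0}$ with support $J$ and the following property. For
every $\gamma\in\Delta_n^{d-2}$, the numbers $c_{ij}:=\rho(\gamma+e_i+e_j)$ make
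\[
c_{ij}c_{kl}+c_{ik}c_{jl}+c_{il}c_{jk}
\]
a null sum for all $i,j,k,l$, distinct or not. (The definition in \cite{BHKL}
omits some of these relations. The omitted ones have terms $(x,x,0)$ or
$(x,x,x)$, so they hold automatically.) We identify $\rho$ with
$f_\rho:=\sum_\alpha\rho(\alpha)x^\alpha/\alpha!$. The cell
$\Gr^{\rm w}_J(\T[\varphi])$ consists of these polynomials modulo positive
scalars.

\subsection{Matrix reformulation}

Following \cite{BHKL}, we call a symmetric matrix $A$ \emph{admissible} if its
diagonal vanishes and its other entries are positive. We write
$\ip uv:=u^\top Av$, and $\delta_i$ for the coordinate vectors. An admissible
matrix is a \emph{$\varphi$-matrix} if its entries form a weak
$\T[\varphi]$-representation of a uniform matroid of rank $2$. This means that
for any four distinct indices, and any labeling $a,b,c$ of the products
$A_{ij}A_{kl}$, $A_{ik}A_{jl}$, $A_{il}A_{jk}$ with $b\ge c$,
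\begin{equation}\label{eq:quartet}
a\le b+b\,\varphi(c/b).
\end{equation}

Congruence by a positive diagonal matrix preserves both \eqref{eq:quartet} and
the inertia. Given an index $o$, we may therefore assume that $A$ is
\emph{normalized at $o$}, meaning that $A_{oi}=1$ for all $i$ in the set $X$ of
remaining indices. We then put $|ij|:=\sqrt{A_{ij}}$ for $i,j\in X$. The quartets
containing $o$ give
\begin{equation}\label{eq:triangle}
|ij|^2\le|ik|^2\Bigl(1+\varphi\bigl(|jk|^2/|ik|^2\bigr)\Bigr)
\qquad\text{if } i\ne k\text{ and }|ik|\ge|jk|.
\end{equation}
This remains true, trivially, when $j\in\{i,k\}$.

\begin{lemma}\label{lem:deform}
Let $A$ be a $\varphi$-matrix which is not Lorentzian. For some $0<s<1$, the
entrywise power $A^{\circ s}$ is Lorentzian and singular. It is a
$\varphi_s$-matrix, where
\[
\varphi_s(t):=\bigl(1+\varphi(t^{1/s})\bigr)^s-1\le s\,\varphi(t).
\]
\end{lemma}

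\begin{proof}
The second largest eigenvalue of $A^{\circ s}$ tends to $-1$ as $s\to0$ and is
positive at $s=1$, so it vanishes in between. Raising \eqref{eq:quartet} to the
power $s$ gives the profile $\varphi_s$. The bound on $\varphi_s$ follows from
Bernoulli's inequality and $t^{1/s}\le t$.
\end{proof}

Finally, let $z$ be a vector with coordinate sum zero. A \emph{plan} for $z$ is a
decomposition $z=\sum\pi_{xy}(\delta_x-\delta_y)$ with $\pi_{xy}\ge0$, in which
$x$ runs over the indices with $z_x>0$ and $y$ over those with $z_y<0$.

\section{The rank-\texorpdfstring{$2$}{2} uniform case: the sharp coefficient}
\label{sec:slope}

This section proves the matrix form of Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:slope}
For $m\ge4$, every $m\times m$ $\psi_m$-matrix is Lorentzian.
\end{theorem}

Put $\eta:=1/(m-3)\le1$ and $\chi(s):=s/(1+\sqrt s)$, so that
$\chi(s)\le\min\{s,\frac12\}$ on $[0,1]$. For a normalized $\psi_m$-matrix,
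\eqref{eq:triangle} reads
\begin{equation}\label{eq:chi}
|ij|^2\le|ik|^2\bigl(1+2\eta\,\chi(|jk|/|ik|)\bigr)\qquad(|ik|\ge|jk|).
\end{equation}
The right side is at most $(|ik|+|jk|)^2$, so the numbers $|ij|$ form a metric.

\subsection{A one-sided Lipschitz estimate}

The hypotheses below describe a closest pair after inversion at one of its two
points.

\begin{lemma}\label{lem:lipschitz}
In the metric of a normalized $\psi_m$-matrix, let $o,y,w,w'$ be points, not
necessarily distinct, with $w\ne y$ and
\[
|oy|=1,\qquad|ow'|\le1,\qquad|ow|\le|yw|,\qquad|ww'|\ge|ow|\,|ow'|.
\]
Then $|yw'|^2-|yw|^2\le2\eta\,|ww'|$.
\end{lemma}

\begin{proof}
Write $R=|yw'|$, $r=|yw|$, $\ell=|ww'|$ and $u=|ow'|$. We may assume $R>r$.
Applying \eqref{eq:chi} to the triples $y,w',o$ and $y,o,w$ gives
\begin{equation}\label{eq:two}
R^2\le1+2\eta\,\chi(u),\qquad 1-r^2\le\eta r^2.
\end{equation}

\emph{Case 1: $\ell\le r\le1$.} By \eqref{eq:chi} for $y,w',w$, we have
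$R^2-r^2\le2\eta r\ell\le2\eta\ell$.

\emph{Case 2: $r\le1$ and $r<\ell$.} Here $1-r^2\le\eta\ell$ by \eqref{eq:two},
so it suffices to show $R^2\le1+\eta\ell$. For $\ell\ge1$ this follows from
\eqref{eq:two}. For $\ell<1$, it follows from $R^2\le(1+\eta)\ell^2$, which is a
consequence of \eqref{eq:chi}.

\emph{Case 3: $r>1$.} If $\ell\ge\chi(u)$, then \eqref{eq:two} finishes the
proof. Otherwise $\ell<r$, and \eqref{eq:chi} gives
\[
R^2-r^2\le2\eta\ell\cdot\frac r{1+\sqrt{\ell/r}}.
\]
It remains to check that $r(r-1)^2\le\ell$. The last hypothesis and the triangle
inequality give $\ell\ge(u-\ell)u$, that is, $\ell\ge u^2/(1+u)$. Also
$r^2-1\le2\chi(u)$ by \eqref{eq:two}. Hence
\[
r(r-1)^2\le\tfrac14(r^2-1)^2\le\chi(u)^2\le\frac{u^2}{1+u}\le\ell.\qedhere
\]
\end{proof}

\subsection{A transportation inequality}

Let $A$ be normalized at $o$. For $z\in\R^X$ with sum zero, set
\[
E(z):=-\tfrac12\ip zz,\qquad W(z):=\min_\pi\sum\pi_{xy}|xy|,
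\]
where the minimum runs over all plans for $z$.

\begin{proposition}\label{prop:transport}
Let $A$ be an $m\times m$ $\psi_m$-matrix, normalized at any index $o$, and let
$1\le k\le m-2$. If $z\in\R^X$ has sum zero and $|\supp z|\le k+1$, then
\[
E(z)\ge\lambda_k\,W(z)^2,\qquad
\lambda_k:=\frac{1+\eta}k-\eta=\frac{m-2-k}{(m-3)k}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$, simultaneously for all $A$ and $o$. For $k=1$ the two
sides are equal. Let $k\ge2$ and $z\ne0$, and choose $x,y$ with $z_x>0>z_y$ and
$|xy|$ minimal. Replacing $z$ by $-z$ if necessary, we assume
$\pi:=-z_y\le z_x$. Rescaling the metric, we assume $|xy|=1$. Put
$z':=z-\pi(\delta_x-\delta_y)$. Then $|\supp z'|\le k$, $z'_x\ge0$, and
\begin{equation}\label{eq:split}
W(z)\le W(z')+\pi,\qquad E(z)=E(z')+\pi^2-\pi\ip{z'}{\delta_x-\delta_y}.
\end{equation}

\emph{Step 1: inversion at $x$.} Let $\widehat A$ be the normalization at $x$
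given by $\widehat A_{ij}=A_{ij}/(A_{xi}A_{xj})$ for $i,j\ne x$. We mark its
metric and its functionals with a hat. Define
\[
\zeta:=z'-\ip{z'}{\delta_x}\,\delta_o-z'_x\,\delta_x,
\qquad \widehat z_i:=A_{xi}\,\zeta_i\quad(i\ne x).
\]
The vector $\delta_o$ is isotropic and orthogonal to $z'$. The vector $\delta_x$
is isotropic and orthogonal to $z'-\ip{z'}{\delta_x}\delta_o$. Therefore
$\ip\zeta\zeta=\ip{z'}{z'}$ and $\ip\zeta{\delta_x}=0$. As $\zeta_x=0$, this says
that $\widehat E(\widehat z)=E(z')$ and that $\widehat z$ has sum zero.

The support of $\widehat z$ lies in $(\supp z\setminus\{x,y\})\cup\{o\}$, which
has at most $k$ elements. Since $\lambda_{k-1}>0$, the induction hypothesis
shows that $E(z')=\lambda_{k-1}U^2$ for some $U\ge0$ with
\begin{equation}\label{eq:U}
W(z')\le U,\qquad\widehat W(\widehat z)\le U.
\end{equation}

\emph{Step 2: the cross term.} Suppose $\widehat z_w>0>\widehat z_{w'}$. Away
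from $o$, the nonzero coordinates of $\widehat z$ have the same signs as those of
$z$. If $w,w'\ne o$, the choice of $x,y$ thus gives $|xw'|,|yw|,|ww'|\ge1$. In
the inverted metric these three inequalities become
\[
\widehat{|ow'|}\le1,\qquad\widehat{|ow|}\le\widehat{|yw|},\qquad
\widehat{|ww'|}\ge\widehat{|ow|}\;\widehat{|ow'|}.
\]
If $w$ or $w'$ equals $o$, the inequalities involving that point are trivial, and
the remaining one holds as before. Also $\widehat{|oy|}=1$. So
Lemma~\ref{lem:lipschitz} applies to every pair in an optimal plan $\widehat\pi$
for $\widehat z$, and
\[
\ip{z'}{\delta_x-\delta_y}=-z'_x-\ip\zeta{\delta_y}
\le\sum\widehat\pi_{ww'}\bigl(\widehat A_{yw'}-\widehat A_{yw}\bigr)
\le2\eta\,\widehat W(\widehat z).
\]

\emph{Step 3: conclusion.} By \eqref{eq:split}, \eqref{eq:U} and the
Cauchy--Schwarz inequality,
\[
E(z)\ge\lambda_{k-1}U^2+\pi^2-2\eta\pi U
=(1+\eta)\Bigl(\frac{U^2}{k-1}+\pi^2\Bigr)-\eta(U+\pi)^2
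\ge\lambda_k(U+\pi)^2 .
\]
Since $\lambda_k\ge0$ and $W(z)\le U+\pi$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Normalize at $o$ and take $k=m-2$. On the hyperplane $\sum_{i\in X}z_i=0$ of
$\R^m$, the value $\ip zz$ does not depend on $z_o$, and it is nonpositive by
Proposition~\ref{prop:transport}. So $A$ has at most one positive eigenvalue.
\end{proof}

\section{The rank-\texorpdfstring{$2$}{2} uniform case: the critical exponent}
\label{sec:critical}

We turn to the matrix form of Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:critical}
There is an absolute constant $\kappa>0$ such that, for $m\ge7$, every
$m\times m$ $\omega_{q_m}$-matrix is Lorentzian.
\end{theorem}

In this section $0<q\le1$, $p:=1/q$ and $\eps:=2^q-1$. Note that
$\eps\ge\frac23q$.

\subsection{An inequality for one quartet}

\begin{lemma}\label{lem:quartet}
Let $b,c>0$ and $g:=(bc)^{(p+1)/2}$. If
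\begin{equation}\label{eq:linear}
a\le\max\Bigl\{(b^p+c^p)^q,\ \max(b,c)+\frac\eps6\min(b,c)\Bigr\},
\end{equation}
then
\[
b^p(a-b)+c^p(a-c)\le\frac\eps3\,(b^pc+bc^p+4g).
\]
\end{lemma}

\begin{proof}
We need the known inequality
\begin{equation}\label{eq:star}
F(B,C):=(B+C)^{1+q}-B^{1+q}-C^{1+q}\le2\eps\,(BC)^{(1+q)/2}\qquad(B,C>0),
\end{equation}
which is \cite[Lemma~2.1]{Ercan}; compare \cite{Jameson} and the star inequality
of \cite{BHKL}. Here is a proof. For $q=1$ it is an identity. For $q<1$, the
function $x^{1+q}$ is a positive multiple of
$\int_0^\infty(e^{-sx}-1+sx)s^{-2-q}\,ds$. Hence $F(B,C)$ is a positive multiple
of $\int_0^\infty(1-e^{-sB})(1-e^{-sC})s^{-2-q}\,ds$, and \eqref{eq:star} is the
Cauchy--Schwarz inequality $F(B,C)^2\le F(B,B)F(C,C)$.

Assume $b\ge c$, and let $\Phi(a):=b^p(a-b)+c^p(a-c)$, an increasing function of
$a$. For $a_0:=(b^p+c^p)^q$, inequality \eqref{eq:star} gives
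$\Phi(a_0)\le2\eps g$. Since $2g\le b^pc+bc^p$, this settles the case $a\le a_0$.

By concavity, $(1+t)^q\ge1+\eps t$ on $[0,1]$. Thus
$(a_0-b)(b^p+c^p)\ge\eps bc^p$, and
\[
\Phi\Bigl(b+\frac\eps6c\Bigr)\le2\eps g-\eps bc^p+\frac\eps6(b^pc+bc^p).
\]
The claimed bound exceeds the right side by $\frac\eps6(b^pc+7bc^p-4g)$, which is
nonnegative because $b^pc+7bc^p\ge2\sqrt7\,g$.
\end{proof}

\subsection{Matrix scaling}

We use Sinkhorn's theorem \cite{Sinkhorn}: by scaling its rows and columns, a
rectangular matrix with positive entries can be given any prescribed positive row
and column sums having the same total.

\begin{proposition}\label{prop:scaling}
Let $A$ be admissible and Lorentzian. Let $u$ satisfy $\ip uu=1$ and
$\mu_i:=\ip u{\delta_i}>0$ for all $i$. Let $\zeta\ne0$ satisfy $\ip\zeta u=0$
and $|\supp\zeta|\le k$, where $2^q\beta_k\le1$. Suppose that \eqref{eq:linear}
holds for
\begin{equation}\label{eq:abc}
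a=A_{xx'}A_{yy'},\qquad b=A_{xy'}A_{x'y},\qquad c=A_{xy}A_{x'y'}
\end{equation}
whenever $\zeta_x,\zeta_{x'}>0>\zeta_y,\zeta_{y'}$. Then
\[
-\ip\zeta\zeta\ge\frac{1-2^q\beta_k}3
\Bigl(\min_\pi\sum\pi_{xy}\frac{A_{xy}}{\mu_x\mu_y}\Bigr)^2,
\]
where $\pi$ runs over the plans for the vector $(\mu_i\zeta_i)_i$.
\end{proposition}

\begin{proof}
After a diagonal congruence, all $\mu_i=1$. Let $\zeta$ have $n_+$ positive and
$n_-$ negative coordinates. Multiplying $\zeta$ by a nonzero scalar, we may
assume that $n_+\le n_-$ and that the positive coordinates sum to $1$. By
Sinkhorn's theorem, $\zeta$ has a plan of the form
\[
\pi_{xy}=\alpha_x\alpha_yA_{xy}^{-p},\qquad\alpha_i>0.
\]
With the notation \eqref{eq:abc}, we bound
$\Sigma:=\sum_{x,y,x',y'}\pi_{xy}\pi_{x'y'}(a-b)$ from both sides.

\emph{Step 1: the lower bound.} Since $A$ is Lorentzian, $\ip vv\le\ip vu^2$ for
all $v$. Hence $1-A_{ij}=g_i\cdot g_j$ for some Euclidean vectors $g_i$. Put
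$C:=\sum\pi_{xy}g_xg_y^\top$. Expanding the products gives
\[
\Sigma=-\Bigl\|\sum_i\zeta_ig_i\Bigr\|^2+\tr(CC^\top)-\tr(C^2)
\ge-\Bigl\|\sum_i\zeta_ig_i\Bigr\|^2=\ip\zeta\zeta .
\]

\emph{Step 2: the upper bound.} Put $w_{xy}:=\pi_{xy}A_{xy}$ and
\[
\gamma:=\sum_{x,y}w_{xy},\qquad
\Gamma:=\sum_{x,x'}\Bigl(\sum_y\sqrt{w_{xy}w_{x'y}}\Bigr)^2,\qquad
D:=\sum_{x=x'\text{ or }y=y'}w_{xy}w_{x'y'}.
\]
Consider first the quadruples with $x=x'$ or $y=y'$. They have $a=0$ and $b=c$,
so they contribute $-D$ to $\Sigma$. They contribute $D$ to the expansion of each
of $\gamma^2$ and $\Gamma$.

Pair off the other quadruples by exchanging $y$ and $y'$. With
$V:=\alpha_x\alpha_y\alpha_{x'}\alpha_{y'}(bc)^{-p}$, one pair contributes
\[
V\bigl(b^p(a-b)+c^p(a-c)\bigr),\qquad V(b^pc+bc^p),\qquad 2V(bc)^{(p+1)/2}
\]
to $\Sigma$, $\gamma^2$ and $\Gamma$, respectively. Writing
$\Theta:=\frac13\gamma^2+\frac23\Gamma$, we obtain from Lemma~\ref{lem:quartet}
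that
\begin{equation}\label{eq:Sigma}
\Sigma\le\eps(\Theta-D)-D=\eps\Theta-2^qD.
\end{equation}

\emph{Step 3: the repeated indices.} Let $r_x:=\sum_yw_{xy}$. By Cauchy--Schwarz,
$\Gamma\le\gamma^2$ and
\[
D=\sum_xr_x^2+\sum_{x\ne x'}\sum_yw_{xy}w_{x'y}
\ge\sum_xr_x^2+\frac1{n_-}\Bigl(\Gamma-\sum_xr_x^2\Bigr)
\ge\frac{(n_--1)\gamma^2+n_+\Gamma}{n_+n_-}.
\]
If $n_-\ge2$, then $n_--1\ge\frac13(n_++n_--1)$. If $n_-=1$, then
$\Gamma=\gamma^2$. In either case,
\[
D\ge\frac{n_++n_--1}{n_+n_-}\,\Theta
=\Bigl(1-\Bigl(1-\frac1{n_+}\Bigr)\Bigl(1-\frac1{n_-}\Bigr)\Bigr)\Theta
\ge(1-\beta_k)\Theta .
\]
Now \eqref{eq:Sigma} gives
$\Sigma\le-(1-2^q\beta_k)\Theta\le-\frac13(1-2^q\beta_k)\gamma^2$. Together with
Step~1, this proves the proposition.
\end{proof}

We will need to know how much is gained when the support shrinks. For $k\ge4$,
\[
\frac{\beta_{k-1}}{\beta_k}=1-\frac1{(\lceil k/2\rceil-1)^2}\le1-\frac4{k^2}.
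\]
For $0\le j\le m-2$ it follows that
$\beta_{m-j}/\beta_m\le(1-4/m^2)^j\le1-2j/m^2$. Therefore
\begin{equation}\label{eq:gain}
1-2^q\beta_{m-j}>\frac{2j}{m^2}\qquad\text{if }q<q_m .
\end{equation}

\subsection{The greedy plan of a kernel vector}

Fix the absolute constants
\[
\Lambda:=1100,\qquad r_0:=\frac{10^{-6}}\Lambda,\qquad
\gamma_0:=10^{-6}\Bigl(\frac{r_0}{203^2}\Bigr)^2,
\]
\[
\nu:=\bigl\lceil18\cdot10^4/\gamma_0^2\bigr\rceil,\qquad
R_*:=200\Lambda(\Lambda\nu)^\nu,\qquad\kappa:=\frac1{9R_*^4}.
\]
In particular, $\kappa\le1/\nu\le10^{-8}$.

Suppose that Theorem~\ref{thm:critical} fails for some $m\ge7$. In the notation
of Lemma~\ref{lem:deform}, we have $(\tau_q)_s=\tau_{sq}$ and hence
$(\omega_q)_s\le\omega_{sq}$. So for some $0<q<q_m$ there is a singular
Lorentzian $\omega_q$-matrix $A$ of size $m$. We fix $A$ for the rest of the
section. From $2^{q_m}\le1+4/(m-3)\le1+7/m$ we get
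\[
q<1,\qquad q\le11/m,\qquad2^{qm}\le\Lambda .
\]
We will use the two bounds
\begin{equation}\label{eq:omega}
\omega_q(t)\le q\,(t+\kappa\sqrt t\,),\qquad1+\omega_q(t)\le2^q.
\end{equation}

Normalize $A$ at an index $o$. As $A$ is Lorentzian, its form is nonpositive on
the vectors in $\R^X$ with sum zero \cite[Section~4.3]{BHKL}. By Schoenberg's
criterion \cite{Schoenberg}, we may then identify $X$ with a subset of a
Euclidean space so that $|ij|=\|i-j\|$. For such vectors,
$\ip zz=-2\|\sum_iz_i\,i\|^2$. Restricting a kernel vector of $A$ to $X$ gives a
nonzero $z\in\R^X$ with
\[
\sum_iz_i=0,\qquad\sum_iz_i\,i=0.
\]

Call $r>0$ a \emph{cut scale} if the relation $|ij|\le r$ is an equivalence
relation on $X$.

\begin{lemma}\label{lem:cut}
For every $r'>0$, the interval $[r',\Lambda r']$ contains a cut scale.
\end{lemma}

\begin{proof}
Start with $r=r'$ and the partition of $X$ into singletons. As long as two
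classes are at distance at most $r$, merge them and replace $r$ by $2^qr$. By
\eqref{eq:triangle} and \eqref{eq:omega}, we have
$|ij|\le2^{q/2}\max\{|ik|,|jk|\}$. Applying this twice shows that all classes keep
diameter at most $r$. The process stops after fewer than $m$ merges, and it stops
at a cut scale.
\end{proof}

We build a plan for $z$ by the classical greedy rule (cf.\ \cite{RT}). Take a
closest pair $x,y$ at which the current vector is positive and negative,
respectively. Subtract the largest multiple of $\delta_x-\delta_y$ that reverses
no sign, and repeat. This gives
\[
z=\sum_e\pi_e(\delta_{x_e}-\delta_{y_e}),\qquad\pi_e>0.
\]
We call the pairs $e=(x_e,y_e)$ \emph{edges}, and we put $\xi_e:=x_e-y_e$ and
$\ell_e:=\|\xi_e\|$. The edges appear in order of nondecreasing length. Each edge
has an endpoint that lies on no later edge; we choose one and say that the edge
\emph{retires} it. In particular, there are fewer than $m$ edges. For all edges
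$e,f$,
\begin{equation}\label{eq:greedy}
|x_ey_f|\ge\min\{\ell_e,\ell_f\}.
\end{equation}
Let $L_{ef}$ be the diameter of $\{x_e,y_e,x_f,y_f\}$, and put
$\sigma_{ef}:=\min\{\ell_e,\ell_f\}/L_{ef}\le1$.

\begin{lemma}\label{lem:angle}
For all edges $e,f$, we have
$-\xi_e\cdot\xi_f\le6q\,\ell_e\ell_f\,(\kappa+\sigma_{ef})$.
\end{lemma}

\begin{proof}
Write $e=(x,y)$, $f=(x',y')$ and $L=L_{ef}$, and assume $\ell_e\le\ell_f$. Then
$-2\xi_e\cdot\xi_f=P+Q$, where
\[
P:=|xx'|^2-|x'y|^2,\qquad Q:=|yy'|^2-|xy'|^2.
\]
By \eqref{eq:triangle}, \eqref{eq:omega} and \eqref{eq:greedy}, both $P$ and $Q$
are at most $h:=q\ell_e(\ell_e+\kappa L)$. We must show that
$P+Q\le12h\ell_f/L$. This is clear if $L\le4\ell_f$ or $P+Q\le0$, so assume
neither holds.

Then $|Q|\le h$, and all distances from $\{x,y\}$ to $\{x',y'\}$ lie in
$(L/2,L]$. So the four points are distinct, and $b\ge c$ in the notation
\eqref{eq:abc}. Hence
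\[
a-b\le q(\ell_e^2\ell_f^2+\kappa\ell_e\ell_fL^2)\le h\ell_fL.
\]
On the other hand,
\[
a-b=|xy'|^2(P+Q)+Q\bigl(|xx'|^2-|xy'|^2\bigr),
\]
and the last term has absolute value at most $2h\ell_fL$. Thus
$(L/2)^2(P+Q)\le3h\ell_fL$, as required.
\end{proof}

Give the edge $e$ the \emph{weight} $s_e:=\pi_e\ell_e$, and scale $z$ so that the
weights sum to $1$. For a set $S$ of edges, let $s(S)$ be its total weight, and
let $v_S:=\sum_{e\in S}\pi_e\xi_e$. Since $v_S=-v_{S^c}$, Lemma~\ref{lem:angle}
gives
\begin{equation}\label{eq:balance}
\|v_S\|^2\le\frac{66}m\sum_{e\in S,\,f\notin S}s_es_f(\kappa+\sigma_{ef})
\le\frac{99}m\,s(S).
\end{equation}
In particular, every edge has weight at most $99/m$.

\subsection{Localization}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We find a set $S$ for which \eqref{eq:balance} contradicts
Proposition~\ref{prop:scaling}.

\emph{Step 1: the core.} Choose an edge $e_0$ of weight at least $1/m$. Applying
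\eqref{eq:balance} to $\{e_0\}$ gives
$\sum_fs_f\sigma_{e_0f}\ge\frac1{66}-\kappa\ge\frac1{100}$. So the set
\[
H:=\{f:\sigma_{e_0f}\ge1/200\}
\]
has weight at least $1/200$. Translate and rescale $X$ so that $x_{e_0}$ is the
origin and $\ell_{e_0}=1$, and rescale $z$ so that the weights are unchanged. The
edges of $H$ then have lengths in $[1/200,200]$ and endpoints of norm at most
$200$. Consequently,
\begin{equation}\label{eq:core}
\sum_{f\in H}\pi_f\ge200^{-2}.
\end{equation}

\emph{Step 2: the set $S$.} By Lemma~\ref{lem:cut}, there are cut scales
$R_0\in[200,200\Lambda]$ and $R_k\in[\nu R_{k-1},\Lambda\nu R_{k-1}]$ for
$1\le k\le\nu$. The set $B_k:=\{i\in X:\|i\|\le R_k\}$ has diameter at most
$R_k$, and its distance from the rest of $X$ exceeds $R_k$. Let $S_k$ consist of
the edges of length at least $1/R_k$ with both endpoints in $B_k$. Then
$H\subseteq S_0\subseteq\dots\subseteq S_\nu$, so we can fix $k\ge1$ with
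$s(S_k\setminus S_{k-1})\le1/\nu$. Put $S:=S_k$, $B:=B_k$ and $R:=R_k\le R_*$.

Let $e\in S_{k-1}$ and $f\notin S$. Then $1/R_{k-1}\le\ell_e\le R_{k-1}$, and
either $\ell_f<1/R$ or $L_{ef}>R$. In both cases
$\sigma_{ef}\le R_{k-1}/R\le1/\nu$. It follows that
\begin{equation}\label{eq:weak}
\sum_{e\in S}s_e(\kappa+\sigma_{ef})\le\frac3\nu\qquad\text{for every }f\notin S.
\end{equation}

\emph{Step 3: an upper bound for $\|v_S\|$.} Let $j$ be the number of points of
$X$ that lie on no edge of $S$. An edge which is shorter than $1/R$, or which has
no endpoint in $B$, retires one of these points. So there are at most $j$ such
edges, and their total weight is at most $99j/m$.

Every other edge outside $S$ joins $B$ to a point $w\notin B$, and there are at
most $j$ choices for $w$. Let $T$ be the set of these edges for one $w$. They are
longer than the diameter of $B$, so any two of them meet at $w$ in an angle of at
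most $60^\circ$. They all have the same orientation at $w$. Thus
$\|v_T\|^2\ge s(T)^2/2$, and \eqref{eq:balance} gives $s(T)\le198/m$.

Altogether $s(S^c)\le297j/m$. By \eqref{eq:balance} and \eqref{eq:weak},
\begin{equation}\label{eq:vS}
\|v_S\|^2\le\frac{66}m\cdot\frac3\nu\cdot\frac{297j}m\le\frac{\gamma_0^2\,j}{3m^2}.
\end{equation}

\emph{Step 4: the hypotheses of Proposition~\ref{prop:scaling}.} Let
$u:=(\delta_{x_{e_0}}+\delta_o)/\sqrt2$. Then $\ip uu=1$,
$\mu_o=1/\sqrt2$, and $\mu_i=(1+\|i\|^2)/\sqrt2$ for $i\in X$. Put
\[
\zeta:=\sum_{e\in S}\pi_e(\delta_{x_e}-\delta_{y_e})+\zeta_o\delta_o,
\]
with $\zeta_o$ chosen so that $\ip\zeta u=0$. Then $\zeta\ne0$,
$|\supp\zeta|\le m-j$, and $\ip\zeta\zeta=-2\|v_S\|^2$.

If $\zeta_x>0>\zeta_y$, then $R^{-2}\le A_{xy}\le R^2$. This follows from
\eqref{eq:greedy} and the definition of $S$ when $x,y\in X$, and $A_{xy}=1$
otherwise. So the products \eqref{eq:abc} satisfy
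\[
\kappa q\sqrt{bc}\le\kappa qR^4\min(b,c)\le\frac\eps6\min(b,c),
\]
and \eqref{eq:linear} follows from the $\omega_q$-condition.

\emph{Step 5: every plan for $(\mu_i\zeta_i)_i$ has cost at least $\gamma_0$.}
Choose a cut scale $r\in[r_0,10^{-6}]$. Let $\mathcal C$ be the set of its
equivalence classes that contain a point of norm at most $200$. All points of
these classes have norm at most $201$. For $C\in\mathcal C$, consider
\[
M(C):=\sum_{i\in C}(1+\|i\|^2)\,\zeta_i .
\]
An edge of $S$ with exactly one endpoint in $C$ is longer than $r$. By
\eqref{eq:greedy}, all such edges contribute to $M(C)$ with the same sign, and
each contributes at least $\pi_e$ in absolute value. Every edge of $H$ is of this
kind for some $C\in\mathcal C$. For an edge with both endpoints in $C$,
\eqref{eq:triangle} and \eqref{eq:omega} give
\[
\bigl|\,\|x_e\|^2-\|y_e\|^2\bigr|\le\ell_e^2+201\kappa\,\ell_e,
\]
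so its contribution has absolute value at most $(r+201\kappa)s_e$. Hence, by
\eqref{eq:core},
\[
\sum_{C\in\mathcal C}|M(C)|\ge200^{-2}-r-201\kappa\ge2\cdot10^{-5}.
\]

A plan for $(\mu_i\zeta_i)_i$ must therefore put mass at least
$2\cdot10^{-5}/(2\sqrt2)\ge10^{-6}$ on pairs $\{i,i'\}$ with $i\in C$ and
$i'\notin C$ for some $C\in\mathcal C$. If $i'\in X$, then $|ii'|>r_0$ and
\[
\frac{A_{ii'}}{\mu_i\mu_{i'}}\ge2\Bigl(\frac{|ii'|}{202\,(202+|ii'|)}\Bigr)^2
\ge\Bigl(\frac{r_0}{203^2}\Bigr)^2.
\]
If $i'=o$, this ratio is at least $2/202^2$, which is larger still. So the
minimum in Proposition~\ref{prop:scaling} is at least $\gamma_0$.

Finally, Proposition~\ref{prop:scaling} and \eqref{eq:gain} give
$2\|v_S\|^2>2\gamma_0^2\,j/(3m^2)$. This contradicts \eqref{eq:vS}, also when
$j=0$.
\end{proof}

\section{The general sandwich theorem}\label{sec:general}

The passage from $U_{2,m}$ to M-convex sets uses the natural matroid construction
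as in \cite[Section~5]{BHKL}. We verify that it works for every profile.

\begin{proposition}\label{prop:reduction}
Suppose that every $m\times m$ $\varphi$-matrix is Lorentzian. Then
$\upN\Gr^{\rm w}_J(\T[\varphi])\subseteq\PL_J$ whenever $h(J)\le m$.
\end{proposition}

\begin{proof}
A $\varphi$-matrix can be enlarged by duplicating an index and giving the two
copies a sufficiently small positive entry. Indeed, in a quartet containing both
copies, the largest product then occurs twice. Thus all $\varphi$-matrices of
size at most $m$ are Lorentzian.

Let $\rho$ be a weak $\T[\varphi]$-representation of $J$. Fix
$\gamma\in\Delta_n^{d-2}$, and put $c_{ij}:=\rho(\gamma+e_i+e_j)$. The Hessian of
$\partial^\gamma\upN f_\rho$ has entries $c_{ij}/(\gamma+e_i+e_j)!$. Multiplying
the $(i,j)$ entry by $\gamma!\,(\gamma_i+1)(\gamma_j+1)$ gives the congruent
matrix
\[
G_{ij}=c_{ij}\quad(i\ne j),\qquad G_{ii}=\frac{\gamma_i+1}{\gamma_i+2}\,c_{ii}.
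\]
Take disjoint sets $E_i$ of size $\gamma_i+2$. Define a symmetric matrix $A$ on
their union, with zero diagonal, by $A_{uv}:=c_{ij}$ for distinct $u\in E_i$ and
$v\in E_j$. All its quartets are null in $\T[\varphi]$. If $g_i$ is the average
of the coordinate vectors indexed by $E_i$, then $G_{ij}=g_i^\top Ag_j$. So it
suffices to show that $A$ is Lorentzian.

Suppose $A_{uv}=0$ with $u\ne v$. Since $\varphi(0)=0$, we have
$A_{uk}A_{vl}=A_{ul}A_{vk}$ for all $k,l$. Hence one of the rows $u,v$ is a
multiple of the other, and deleting it together with its column preserves the
number of positive eigenvalues. Repeating this, we reach a $\varphi$-matrix of
size at most $h(J)$, which is Lorentzian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower containments follow from Theorems~\ref{thm:slope} and
\ref{thm:critical} and Proposition~\ref{prop:reduction}. The upper containment
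$\PL_J\subseteq\upN\Gr^{\rm w}_J(\T_2)$ is \cite[Theorem~3.1]{BHKL}.
\end{proof}

\section{Upper bounds for profiles}\label{sec:upper}

Each part of Theorem~\ref{thm:upper} comes from an explicit family of matrices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(1) Fix $t\in(0,1]$, and put $k:=\lfloor m/2\rfloor$ and
$\alpha:=\sqrt{1+\varphi(t)}$. On the indices $x_1,\dots,x_k,y_1,\dots,y_k$,
define
\[
A_{x_ix_j}=A_{y_iy_j}=\alpha,\qquad A_{x_iy_j}=1\qquad(i\ne j),
\qquad A_{x_iy_i}=\sqrt t.
\]
If $m$ is odd, add one more index, all of whose off-diagonal entries are $1$. In
each quartet, either the largest product occurs twice, or the products are
$a,1,c$ with $1\le a\le\alpha^2$ and $t\le c\le1$. As $\varphi$ is nondecreasing,
$A$ is a $\varphi$-matrix, and so it is Lorentzian.

Consider the principal submatrix on the $x_i$ and $y_i$. The all-ones vector is
an eigenvector with positive eigenvalue. The vector
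$\sum_i(\delta_{x_i}-\delta_{y_i})$ is an eigenvector with eigenvalue
$(k-1)(\alpha-1)-\sqrt t$, which must therefore be nonpositive. Hence
\[
\varphi(t)\le\Bigl(1+\frac{\sqrt t}{k-1}\Bigr)^2-1\le\frac{3\sqrt t}{k-1}
\le\frac{6\sqrt t}{m-3}.
\]

(2) Suppose that $2/(m-3)<\theta<\liminf_{t\to0}\varphi(t)/\sqrt t$. Let
\[
A_{ij}:=R^{|i-j|}+\theta\qquad(1\le i,j\le m,\ i\ne j),
\]
where $R\to\infty$. For $i<j<k<l$, the products $a=A_{il}A_{jk}$,
$b=A_{ik}A_{jl}$ and $c=A_{ij}A_{kl}$ satisfy
\[
a/b=1+(\theta+o(1))R^{j-k},\qquad c/b=(1+o(1))R^{2(j-k)}.
\]
So $A$ is a $\varphi$-matrix for large $R$. The principal block on $\{1,m\}$ has
one positive eigenvalue. Its Schur complement has entries
\begin{equation}\label{eq:schur}
Z_{jk}=A_{jk}-\frac{A_{1j}A_{km}+A_{1k}A_{jm}}{A_{1m}}\qquad(1<j,k<m).
\end{equation}
We have $Z_{jj}\to-2$. For $j<k$, the quartet $1,j,k,m$ gives
$Z_{jk}=(a-b-c)/A_{1m}\to\theta$, since $b/A_{1m}\sim R^{k-j}$. The limit of $Z$
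has the eigenvalue $(m-3)\theta-2>0$. Thus $A$ has two positive eigenvalues for
large $R$, a contradiction.

(3) We use the example from \cite[Proposition~6.1]{BHKL}. Split the indices into
blocks of sizes $k=\lfloor m/2\rfloor$ and $l=\lceil m/2\rceil$. Take
off-diagonal entries $\alpha:=\sqrt{1+\varphi(1)}$ within the blocks and $1$
between them. This is a $\varphi$-matrix. The Gram matrix of the two block
indicator vectors has positive diagonal, so its determinant
$kl\bigl(\alpha^2(k-1)(l-1)-kl\bigr)$ must be nonpositive. That is,
$1+\varphi(1)\le1/\beta_m=2^{q_m}$.
\end{proof}

We end with the case $m=5$ of Question~\ref{q:both}, in which the bounds (2) and
(3) are attained together. Like Ercan's treatment of vectors with two positive
coordinates \cite{Ercan}, the proof passes to a Schur complement.

\begin{proposition}\label{prop:five}
For $\varphi(t)=\sqrt t+t$, every $5\times5$ $\varphi$-matrix is Lorentzian.
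\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:deform} gives a singular $s\varphi$-matrix $A$ with
$s<1$. Let $z\ne0$ lie in its kernel. After relabeling and a change of sign, we
have $z_2,z_3,z_4\ge0$. These are not all zero, because the block on $\{1,5\}$ is
invertible, and they form a kernel vector of the Schur complement
\eqref{eq:schur}.

Put $r_j:=(A_{1j}A_{j5}/A_{15})^{1/2}$, so that $Z_{jj}=-2r_j^2$. For $j\ne k$,
the quartet $1,j,k,5$ satisfies $a\le b+c+s\sqrt{bc}$, which gives
$Z_{jk}\le s\,r_jr_k$. With $y_j:=r_jz_j\ge0$, we obtain
\[
0=\sum_{j,k=2}^4Z_{jk}z_jz_k\le-2\sum_jy_j^2+s\sum_{j\ne k}y_jy_k
\le-2(1-s)\sum_jy_j^2<0,
\]
a contradiction.
\end{proof}

\end{document}
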